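\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\LY}{\textsl{LY}}
\newcommand{\qLY}{\textsl{qLY}}
\newcommand{\Yam}{\textsl{Yam}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Cm}{C^{\mathrm{m}}}
\newcommand{\Ch}{C^{\mathrm{h}}}
\newcommand{\Hm}{H^{\mathrm{m}}}
\newcommand{\Hh}{H^{\mathrm{h}}}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
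\def\lb{\{ \! \! \{}
\def\rb{\} \! \! \}}

\title{Free Lie--Yamaguti algebras and reductive pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a basis of Hall type in the free Lie--Yamaguti algebra over an arbitrary field, compute its Hilbert series, and prove that all its subalgebras are free. In characteristic zero, we show that the defining identities of Lie--Yamaguti algebras form a Gr\"obner basis, so that their operad is inhomogeneous Koszul. We also compute the universal Yamaguti envelope of every Lie--Yamaguti algebra: it always contains the algebra, but does not have the PBW property. This answers the questions of Chapoton and Dotsenko on the Lie--Yamaguti operad.
\end{abstract}

\maketitle

\section{Lie--Yamaguti algebras}

The torsion and the curvature of the canonical connection on a reductive homogeneous space, studied by Nomizu~\cite{Nom}, equip the tangent space with a binary and a ternary operation. Yamaguti~\cite{Yam58} took the identities of these operations as axioms, and the resulting algebras owe their present name to Kinyon and Weinstein~\cite{KW}. Little has been known about the free ones. Bremner~\cite{Bre} discovered by computer that the binary operation satisfies an unexpected identity of degree eight. A basis was proposed by Stava~\cite{Stava}, but Chapoton and Dotsenko~\cite{CD} pointed out that it is incompatible with that identity. In the same paper, they determined the operad $\Yam$ of Yamaguti algebras, the associative counterparts introduced by Das~\cite{Das}, and left three problems on the Lie--Yamaguti operad $\LY$: to find a basis, to decide whether it is inhomogeneous Koszul, and to decide whether the morphism $\LY\to\Yam$ has the Poincar\'e--Birkhoff--Witt (PBW) property. The algebras in question are the following.

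\begin{definition}
A \emph{Lie--Yamaguti algebra} is a vector space with a bilinear operation $a*b$ and a trilinear operation $\tr{a,b,c}$ such that $a*a=0$, $\tr{a,a,b}=0$, and
\begin{gather}
\cyc\bigl((a*b)*c+\tr{a,b,c}\bigr)=0,\label{ly1}\tag{LY1}\\
\cyc\tr{a*b,c,d}=0,\label{ly2}\tag{LY2}\\
\tr{a,b,c*d}=\tr{a,b,c}*d+c*\tr{a,b,d},\label{ly3}\tag{LY3}\\
\tr{a,b,\tr{c,d,e}}=\tr{\tr{a,b,c},d,e}+\tr{c,\tr{a,b,d},e}+\tr{c,d,\tr{a,b,e}}.\label{ly4}\tag{LY4}
\end{gather}
The sums are over the cyclic permutations of $a,b,c$. We write $D(a,b)$ for the operator $\tr{a,b,-}$.
\end{definition}

In this paper, we solve all three problems. Theorem~\ref{th:basis} gives a basis of the free algebra and its Hilbert series. Theorem~\ref{th:koszul} establishes that $\LY$ is Koszul, which provides a deformation complex in all degrees. Theorem~\ref{th:envelope} describes universal Yamaguti envelopes; it shows that the PBW property fails, and what holds in its place. We also prove an analogue of the Shirshov--Witt theorem, which does not seem to have been expected: every subalgebra of a free Lie--Yamaguti algebra is free (Theorem~\ref{th:NS}). The main tool is an explicit model of the free reductive pair, obtained by choosing a suitable complement to a free factor of a free Lie algebra.

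The closest earlier results concern Lie triple systems, for which the binary operation is zero. A basis of Hall type for those was given by Munthe-Kaas and Stava~\cite{MS}, and their operad was proved to be Koszul by Dotsenko, Markl and Remm~\cite{DMR}. The adjunction between Lie--Yamaguti algebras and reductive pairs was recently worked out by Benayadi, Bordemann and Wagemann~\cite{BBW}.

The ground field $\kk$ is arbitrary, except in Sections~\ref{sec:koszul} and~\ref{sec:envelope}, where it has characteristic zero. Graded spaces are graded by positive integers or by nonzero multidegrees, and gradings do not create signs.

\section{Free reductive pairs}\label{sec:pairs}

A \emph{reductive pair}, or simply a \emph{pair}, is a Lie algebra with a decomposition $\g=\h\oplus\m$ such that $[\h,\h]\subset\h$ and $[\h,\m]\subset\m$. Morphisms and subpairs are required to respect the decomposition. We denote the two components of an element by subscripts. The formulas
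\[
a*b=[a,b]_\m,\qquad \tr{a,b,c}=[[a,b]_\h,c]
\]
make $\m$ a Lie--Yamaguti algebra. Every Lie--Yamaguti algebra $\m$ arises in this way~\cite{Yam58}: take for $\h$ the span of the operators $D(a,b)$, and put $[a,b]=D(a,b)+a*b$. The components of the Jacobi identity then amount to \eqref{ly1}--\eqref{ly4}, in any characteristic.

For graded spaces $V$ and $V'$, we denote by $\f(V,V')$ the free pair generated by $V\subset\m$ and $V'\subset\h$. It is graded, and a graded pair is called \emph{free} if it is of this form.

\begin{lemma}\label{lm:free}
If $\n$ is a Lie--Yamaguti subalgebra of $\m$, then $[\n,\n]_\h\oplus\n$ is a subpair of $\h\oplus\m$. The $\m$-part of $\f(V,0)$ is the free Lie--Yamaguti algebra on~$V$.
\end{lemma}

\begin{proof}
The first claim follows from the formula
\[
[[a,b]_\h,[c,d]_\h]=[\tr{a,b,c},d]_\h+[c,\tr{a,b,d}]_\h.
\]
It implies that the $\m$-part of $\f(V,0)$ is generated by $V$ as a Lie--Yamaguti algebra. Since every Lie--Yamaguti algebra is the $\m$-part of a pair, every linear map from $V$ to such an algebra extends to a morphism.
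\end{proof}

The Chevalley--Eilenberg complex $\Lambda\g=\Lambda\h\otimes\Lambda\m$ of a pair has two subcomplexes $\Lambda\h$ and $\Lambda\h\otimes\m$. The second one computes $H_\bullet(\h;\m)$, with degrees shifted by one. We put
\[
\Cm(\g)=\Lambda\g/\Lambda\h,\qquad \Ch(\g)=\Lambda\g/(\Lambda\h\otimes\m),
\]
and denote the homology of these complexes by $\Hm_\bullet(\g)$ and $\Hh_\bullet(\g)$. We have $\Cm_1(\g)=\m$, $\Ch_1(\g)=\h$, and
\[
\Hm_1(\g)=\m/[\g,\g]_\m,\qquad \Hh_1(\g)=\h/[\g,\g]_\h.
\]
In particular, these two spaces are $V$ and $V'$ for the pair $\f(V,V')$.

\begin{proposition}\label{prop:model}
For all graded spaces $V$ and $V'$, there are a graded space $Q$ and a graded pair $\g=\h\oplus\m$ with the following properties.
\begin{enumerate}
\item The Lie algebras $\g$ and $\h$ are free, and $\h=\Lie(W)$ for $W=V'\oplus Q$.
\item As graded spaces, $\m\cong\Lie(T(W)\otimes V)\cong T(W)\otimes(V\oplus Q)$.
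\item $\Hm_1(\g)=V$, $\Hh_1(\g)=V'$, and $\Hm_2(\g)=\Hh_2(\g)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let first $W$ be any graded space. Put $\h=\Lie(W)$, $U=U(\h)=T(W)$, and $\g=\Lie(W\oplus V)$. By the Lazard elimination theorem \cite[\S2, no.~9]{Bou}, we have
\[
\g=\h\ltimes L,\qquad L=\Lie(U\otimes V),
\]
where $\h$ acts on $L$ by the derivations that extend its action on $U\otimes V$. Thus $L=(U\otimes V)\oplus[L,L]$ as a $U$-module. Over a Hopf algebra, the tensor product of a free module with any module is free, so the $U$-module $\bigoplus_{k\ge2}(U\otimes V)^{\otimes k}$ is free. It contains $[L,L]$, and submodules of free modules over a free associative algebra are free~\cite{Cohn}. Hence $[L,L]$ is freely generated by any graded complement $Q$ of $[\h,[L,L]]$, and $L=U\otimes(V\oplus Q)$.

The component of degree $n$ of $[L,L]/[\h,[L,L]]$ depends only on the components of $W$ of degrees less than $n$. We can therefore choose $W$, one degree at a time, to be the direct sum of $V'$ and a copy of $Q$. Let
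\[
\theta\colon L=U\otimes(V\oplus Q)\longrightarrow\h
\]
be the morphism of $\h$-modules, for the adjoint action on $\h$, that vanishes on $V$ and sends $Q$ identically onto its copy in $W$. We define
\[
\m=\{\ell+\theta(\ell)\colon \ell\in L\}.
\]
This is a complement of $\h$ containing $V$. As $\theta$ is equivariant, $\m$ is an $\h$-submodule isomorphic to $L$. This proves (1) and (2).

The Lie algebras $\g$ and $\h$ have no homology in degrees above one, and the map $H_1(\h)=W\to H_1(\g)=W\oplus V$ is the inclusion. The long exact sequence of $\Lambda\h\subset\Lambda\g$ gives $\Hm_2(\g)=0$ and $\Hm_1(\g)=V$. That of $\Lambda\h\otimes\m\subset\Lambda\g$ gives
\[
0\to\Hh_2(\g)\to\m/[\h,\m]\to W\oplus V\to\Hh_1(\g)\to0.
\]
Here $\m/[\h,\m]\cong V\oplus Q$. The middle map is the identity on $V$, and for $q\in Q$ it sends the class of $q+\theta(q)$ to $\theta(q)\in W$, because $q\in[\g,\g]$. It is thus injective, with cokernel $V'$.
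\end{proof}

The next statement is proved by the standard argument that goes back to Stallings~\cite{Sta}; see \cite{DU} for a homological criterion of freeness for algebras over operads.

\begin{proposition}\label{prop:criterion}
A graded pair $\g$ is free if and only if $\Hm_2(\g)=\Hh_2(\g)=0$. In that case, it is freely generated by any graded complements of $[\g,\g]_\m$ in $\m$ and of $[\g,\g]_\h$ in $\h$. The pair of Proposition~\ref{prop:model} is $\f(V,V')$.
\end{proposition}

\begin{proof}
Suppose that both spaces vanish, and let $V$ and $V'$ be such complements. The morphism $\f(V,V')\to\g$ induces isomorphisms on $\Hm_1$ and $\Hh_1$. Assume that it is bijective in degrees less than $n$, and let $C$ be the component of internal degree $n$ of either $\Cm$ or $\Ch$. The spaces $C_2$ and $C_3$ involve only elements of degrees less than $n$. So, in the exact sequence
\[
C_2/\partial C_3\to C_1\to H_1\to0,
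\]
our morphism is bijective on the first and the third terms. Moreover, the first arrow is injective for $\g$. It follows that the morphism is bijective on $C_1$, and by induction it is an isomorphism.

This applies to the pair of Proposition~\ref{prop:model}, which is therefore $\f(V,V')$. Property (3) of that pair now gives the converse implication.
\end{proof}

\section{Free Lie--Yamaguti algebras and Hall monomials}\label{sec:hall}

Let $X$ be a set. A \emph{monomial} is a formal expression built from elements of $X$ by the two operations, and its \emph{weight} is the number of operations used. We call a total order on monomials \emph{admissible} if $u>v$ whenever the multidegree of $u$ is componentwise at least that of $v$ and differs from it. For instance, every order refining the degree is admissible. Fix an admissible order, and adjoin a least element $-\infty$.

\begin{definition}
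The \emph{Hall monomials} $u$ and their \emph{tails} $u^-$ are defined recursively. Each $x\in X$ is a Hall monomial, with $x^-=-\infty$. A \emph{Hall pair} is a pair $(u,v)$ of Hall monomials such that
\[
u^-\le v<u.
\]
If $(u,v)$ is a Hall pair and $w$ is any Hall monomial, then $u*v$ and $\tr{u,v,w}$ are Hall monomials, with
\[
(u*v)^-=v,\qquad \tr{u,v,w}^-=w.
\]
\end{definition}

Note that $u^-<u$ for every Hall monomial. For example, if $X=\{x<y\}$ and the order refines the degree, the Hall monomials of degrees two and three are
\[
y*x,\quad (y*x)*x,\quad (y*x)*y,\quad \tr{y,x,x},\quad \tr{y,x,y}.
\]
The Hall monomials that do not use the ternary operation form the classical basis of the free Lie algebra~\cite{Hall}, and the next proof extends the classical rewriting argument.

\begin{lemma}\label{lm:span}
The Hall monomials span the free Lie--Yamaguti algebra $\m$ on $X$. This remains true if \eqref{ly1} is replaced by the Jacobi identity for $*$.
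\end{lemma}

\begin{proof}
Let $\mathcal S\subset\m$ be the span of the Hall monomials, and let $\mathcal A\subset\End(\m)$ be the associative algebra generated by the operators $D(u,v)$ for all Hall pairs. By definition, $\mathcal A\mathcal S\subset\mathcal S$. We prove by induction on $n$ that $\m_n\subset\mathcal S$, and that $D(a,b)\in\mathcal A$ whenever $\deg a+\deg b=n$. This is clear for $n=1$.

Let $n\ge2$. By induction, every ternary product $D(a,b)c$ of degree $n$ lies in $\mathcal S$. It remains to show that the map
\[
\Phi\colon(\Lambda^2\m)_n\to\m/\mathcal S\oplus\End(\m)/\mathcal A,\qquad a\wedge b\mapsto(a*b,\,D(a,b))
\]
is zero. For homogeneous arguments of total degree $n$, we have
\begin{gather}
\Phi\Bigl(\cyc(a*b)\wedge c\Bigr)=0,\label{eq:phi1}\\
\Phi\bigl(\tr{a,b,c}\wedge d+c\wedge\tr{a,b,d}\bigr)=0.\label{eq:phi2}
\end{gather}
Indeed, \eqref{eq:phi1} follows from \eqref{ly2} and either \eqref{ly1} or the Jacobi identity. By \eqref{ly3} and \eqref{ly4}, the two components of \eqref{eq:phi2} are represented by $\tr{a,b,c*d}\in\mathcal S$ and $[D(a,b),D(c,d)]\in\mathcal A$.

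The space $(\Lambda^2\m)_n$ is spanned by the elements $u\wedge v$, where $u>v$ are Hall monomials. Suppose that $\Phi(u\wedge v)\ne0$. Among the finitely many such pairs of the same total multidegree, choose one with the largest $v$. Then $\Phi(s\wedge s')=0$ for all Hall monomials $s,s'>v$ of that total multidegree. Since $\Phi$ vanishes on Hall pairs, we have $u^->v$.

If $u=a*b$, then $a>b>v$, and \eqref{eq:phi1} gives
\[
\Phi(u\wedge v)=-\Phi((b*v)\wedge a)-\Phi((v*a)\wedge b).
\]
By induction, $b*v$ and $v*a$ are combinations of Hall monomials of the same multidegrees, and these are greater than $v$ by admissibility. So the right hand side vanishes. If $u=\tr{a,b,c}$, then $c>v$, and \eqref{eq:phi2} gives
\[
\Phi(u\wedge v)=-\Phi(c\wedge\tr{a,b,v}).
\]
This vanishes too, as $\tr{a,b,v}$ is a Hall monomial greater than $v$. In both cases we have a contradiction.
\end{proof}

Suppose now that $X=\{x_1,\ldots,x_r\}$. To a monomial $u$ of multidegree $\alpha$ and weight $w$ we assign $\bar u=z^wx^\alpha\in\mathbb Z[z][[x_1,\ldots,x_r]]$. We put
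\[
\sigma=x_1+\cdots+x_r,\qquad M=\sum_u\bar u,\qquad \Pi=\prod_u(1-z\bar u),
\]
where $u$ runs over the Hall monomials.

\begin{lemma}\label{lm:count}
We have $(1+\sigma)\Pi=1+\sigma-z\sigma(1+M)$.
\end{lemma}

\begin{proof}
Let $P$ be the sum of $\bar u\bar v$ over all Hall pairs. By definition,
\begin{equation}\label{eq:count1}
M=\sigma+zP+zPM.
\end{equation}
We now work modulo terms of degree greater than $n$ in the $x_i$. Let $v_1<\cdots<v_k$ be the Hall monomials of degree at most $n$, let $v_0=-\infty$, and let $Y_i$ be the sum of $\bar u$ over those of them for which $u^-\le v_i<u$. Then $Y_0=\sigma$ and $Y_k=0$. In passing from $Y_{i-1}$ to $Y_i$, we lose the monomial $v_i$ and gain the monomials with tail $v_i$. The latter are the $u*v_i$ with $u$ counted by $Y_i$, and the $\tr{a,b,v_i}$ with $(a,b)$ a Hall pair. Thus
\[
Y_i=Y_{i-1}-\bar v_i+z\bar v_iY_i+z\bar v_iP,
\]
which can be written as
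\[
(1-z\bar v_i)(1-zP-zY_i)=1-zP-zY_{i-1}.
\]
Combining these equations for all $i$, and letting $n$ grow, we get
\begin{equation}\label{eq:count2}
(1-zP)\Pi=1-zP-z\sigma.
\end{equation}
Finally, \eqref{eq:count1} says that $(1-zP)(1+M)=1+\sigma$, and it remains to multiply \eqref{eq:count2} by $1+M$.
\end{proof}

We are ready for the first main result.

\begin{theorem}\label{th:basis}
Over any field and for any admissible order, the Hall monomials form a basis of the free Lie--Yamaguti algebra on $X$. For $X=\{x_1,\ldots,x_r\}$, the dimensions $m_\alpha$ of its multihomogeneous components are determined by the equation
\begin{equation}\label{eq:witt}
(1+\sigma)\prod_\alpha(1-x^\alpha)^{m_\alpha}=1-\sigma\sum_\alpha m_\alpha x^\alpha.
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $X$ is finite. Equation~\eqref{eq:witt} has a unique solution, since its part of degree $n$ expresses the $m_\alpha$ of degree $n$ through those of smaller degrees. By Lemma~\ref{lm:count} with $z=1$, the numbers of Hall monomials satisfy it. In view of Lemma~\ref{lm:span}, it suffices to show that the dimensions satisfy it as well.

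By Lemma~\ref{lm:free} and Proposition~\ref{prop:criterion}, the free algebra is the space $\m$ of Proposition~\ref{prop:model} for $V=\kk X$ and $V'=0$, so that $W=Q$. Let $q$ be the Hilbert series of $Q$. The two descriptions of $\m$ in that proposition, the first combined with the PBW theorem for the free Lie algebra, give
\[
\prod_\alpha(1-x^\alpha)^{m_\alpha}=1-\frac{\sigma}{1-q},\qquad
\sum_\alpha m_\alpha x^\alpha=\frac{\sigma+q}{1-q}.
\]
Eliminating $q$, we obtain \eqref{eq:witt}.
\end{proof}

\begin{corollary}\label{cor:dim}
The series $f(t)=\sum_{n\ge1}\dim\LY(n)\,t^n/n!$ satisfies
\[
f=\log\frac{1+t}{1-tf},
\]
that is, it is the compositional inverse of $(e^t-1)/(1+te^t)$. The first dimensions are
\[
1,\ 1,\ 5,\ 26,\ 214,\ 2094,\ 25458.
\]
\end{corollary}

\begin{proof}
Modulo the squares of the $x_i$, the sum in \eqref{eq:witt} becomes $f(\sigma)$, and the product becomes $e^{-f(\sigma)}$. The number of variables is arbitrary, so $(1+t)e^{-f}=1-tf$.
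\end{proof}

\begin{remark}
The first five values agree with those in the database~\cite{Op}, which however lists $1979$ for $n=6$. Our value can be checked by hand on the model of Proposition~\ref{prop:model}. The multilinear components of $Q$ in degrees $2,\ldots,5$ have dimensions $1,2,12,84$, so those of $T(Q)\otimes V$ in degrees $1,\ldots,6$ have dimensions $1,0,3,8,90,744$. In the free Lie algebra on the latter space, the partitions $(6)$, $(5,1)$, $(3,3)$, $(4,1^2)$, $(3,1^3)$, $(1^6)$ contribute
\[
744+540+90+240+360+120=2094.
\]
Remark~\ref{rem:riordan} gives a second check.
\end{remark}

\section{Lie--Yamaguti operad and Koszul duality}\label{sec:koszul}

In this section, $\kk$ has characteristic zero. We use Gr\"obner bases for shuffle operads~\cite{BD,DK} and inhomogeneous Koszul duality \cite{GTV}, \cite[Sec.~7.8]{LV}.

Write $\LY=\mathcal T(E)/(R)$, where $E$ is spanned by the two operations, with their skew-symmetries, and $R$ is spanned by the relations \eqref{ly1}--\eqref{ly4}. Let $\qLY$ be the operad defined by the quadratic parts of these relations; the only change is that \eqref{ly1} becomes the Jacobi identity. The presentation of $\LY$ is \emph{inhomogeneous Koszul} if $\qLY$ is Koszul and
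\begin{equation}\label{eq:ql}
R\cap E=0,\qquad \bigl(R\circ_{(1)}E+E\circ_{(1)}R\bigr)\cap\mathcal T(E)^{(2)}\subset R.
\end{equation}

For a monomial $u$ in $x_1,x_2,\ldots$, let $\min u$ be the smallest index that occurs in it. We identify shuffle tree monomials with the multilinear monomials in which $\min u<\min v$ for all submonomials $u*v$ and $\tr{u,v,w}$. Given such a monomial, consider the path from the leaf $i$ to the root, and let
\begin{itemize}
\item $\alpha_i$ be the number of ternary vertices it enters through the first or the second argument,
\item $\beta_i$ be the number of its binary vertices,
\item $\gamma_i$ be the number of ternary vertices it enters through the third argument.
\end{itemize}
We compare shuffle tree monomials of the same arity first by weight, then by the sequences $\alpha$, $\beta$, $\gamma$ in turn, each lexicographically, and finally by a path-lexicographic ordering. These numbers add up under grafting, and shuffle compositions preserve the relative order of minimal leaves. Hence this is a monomial ordering, of the kind considered in~\cite{Dot}.

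\begin{proposition}\label{prop:GB}
Relations \eqref{ly1}--\eqref{ly4}, with all orderings of their arguments, form a Gr\"obner basis of the operad $\LY$.
\end{proposition}

\begin{proof}
By skew-symmetry, $R$ is spanned by the relations \eqref{ly1} and \eqref{ly2} with $a<b<c$, and the relations \eqref{ly3} and \eqref{ly4} with $a<b$ and $c<d$; here variables are compared by their indices. Their leading terms are, respectively,
\begin{equation}\label{eq:lt}
(a*b)*c,\qquad \tr{a*b,c,d},\qquad \tr{a,b,c}*d,\qquad \tr{\tr{a,b,c},d,e}.
\end{equation}
Indeed, the terms of weight two in \eqref{ly1} have the same $\alpha$, and $\beta$ is largest when the outer variable is $c$. The same holds for \eqref{ly2}. In \eqref{ly3}, all terms have the same $\alpha$, and the two terms on the right have the same $\beta$, larger than that of the term on the left. In \eqref{ly4}, all terms have $\beta=0$, and the first two terms on the right have the same $\alpha$, larger than that of the other two terms. In both cases, the sequences $\gamma$ of the two remaining terms differ only at $c$ and $d$, and the term containing $\tr{a,b,c}$ is the larger one.

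Thus a shuffle tree monomial is divisible by one of the terms \eqref{eq:lt} exactly when it has a submonomial $u*v$ or $\tr{u,v,w}$ in which either $u=u_1*u_2$ with $\min u_2<\min v$, or $u=\tr{u_1,u_2,u_3}$ with $\min u_3<\min v$. In both cases, the condition reads $\min u^-<\min v$.

Now order all monomials in $x_1,\ldots,x_n$ as follows: $u>v$ if $\min u<\min v$, or if $\min u=\min v$ and $\deg u>\deg v$; the remaining ties are broken arbitrarily. This order is admissible in the sense of Section~\ref{sec:hall}. For monomials with no common variables, $u>v$ just means $\min u<\min v$. Therefore the shuffle tree monomials not divisible by the terms \eqref{eq:lt} are precisely the multilinear Hall monomials for this order. By Theorem~\ref{th:basis}, they are linearly independent in $\LY$, which means that the relations form a Gr\"obner basis.
\end{proof}

\begin{theorem}\label{th:koszul}
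The presentation \eqref{ly1}--\eqref{ly4} of the operad $\LY$ is inhomogeneous Koszul. The operad $\qLY$ is the associated graded of $\LY$ for the filtration by weight.
\end{theorem}

\begin{proof}
The terms \eqref{eq:lt} are distinct and have weight two, so $R\cap E=0$. By Proposition~\ref{prop:GB}, an element of the ideal $(R)$ whose terms have weight at most two reduces to zero by subtracting multiples of the relations themselves, so it lies in $R$. This proves \eqref{eq:ql}.

The relations of $\qLY$ have the same leading terms \eqref{eq:lt}, so $\dim\qLY(n)$ is at most the number of normal monomials, which is $\dim\LY(n)$. The canonical surjection $\qLY\to\mathrm{gr}\,\LY$ is therefore bijective, and the relations of $\qLY$ form a quadratic Gr\"obner basis. An operad with such a basis is Koszul~\cite{DK,Hof}.
\end{proof}

Let $K_w$ be the Schur functor given by the component of weight $w$ of the Koszul dual cooperad of $\qLY$. This component lies in homological degree $w$.

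\begin{corollary}\label{cor:dual}
For a vector space $V$, we have
\[
K_w(V)\cong\bigoplus\Lambda^{q_1}V\otimes\cdots\otimes\Lambda^{q_k}V\otimes\Lambda^pV,
\]
where the sum is over all $k\ge0$, $q_1,\ldots,q_k\ge2$ and $p\ge1$ such that
\[
(q_1-1)+\cdots+(q_k-1)+(p-1)=w.
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{th:koszul}, the free algebras over $\qLY$ and $\LY$ have the same multigraded dimensions. By Lemma~\ref{lm:span}, the Hall monomials are thus a basis of the free $\qLY$-algebra, and the series $M$ of Lemma~\ref{lm:count} is its character, with $z$ recording the weight. Let $e_k[M]$ be the character of its $k$-th exterior power, so that $\Pi=\sum_k(-z)^ke_k[M]$. Solving the equation of Lemma~\ref{lm:count} for $\sigma$, we find
\[
\sigma=\frac{1-\Pi}{\Pi-1+zM+z}=\frac{\sum_{p\ge1}(-z)^{p-1}e_p[M]}{1-\sum_{q\ge2}(-z)^{q-1}e_q[M]}.
\]
On the other hand, the Koszul complex of $\qLY$ is acyclic, so
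\[
\sigma=\sum_w(-z)^w(\mathrm{ch}\,K_w)[M].
\]
These formulas hold for any number of variables, and plethystic substitution of $M=\sigma+\cdots$ is injective on symmetric functions. Hence both sides of the stated isomorphism have the same character.
\end{proof}

By the general theory~\cite{GTV,LV}, the cobar construction of the Koszul dual dg cooperad is a cofibrant resolution of $\LY$, and Lie--Yamaguti structures on a space $\m$ are the Maurer--Cartan elements of a dg Lie algebra whose component of degree $w$ is $\mathrm{Hom}(K_w(\m),\m)$. The cochain spaces used by Yamaguti~\cite{Yam69} account only for the summands of Corollary~\ref{cor:dual} with all $q_i=2$ and $p\le2$.

\section{Subalgebras of free Lie--Yamaguti algebras}\label{sec:NS}

We return to an arbitrary field. The Shirshov--Witt theorem~\cite{Shi,Witt} states that subalgebras of free Lie algebras are free. We shall first extend it to graded pairs. The reduction to codimension one is borrowed from Shirshov; it also underlies the criterion of Dotsenko and Umirbaev~\cite{DU} in characteristic zero, which we do not use.

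\begin{lemma}\label{lm:codim}
Let $\g$ be a free graded pair, and let $\g'$ be a graded subpair of codimension one that contains $[\g,\g]$. Then $\g'$ is free.
\end{lemma}

\begin{proof}
Write $\g=\g'\oplus\kk x$, where $x$ is homogeneous of degree $d>0$ and lies in $\h$ or in $\m$. Since $[x,\g']\subset\g'$, the complex $\Lambda\g/\Lambda\g'=x\wedge\Lambda\g'$ is a copy of $\Lambda\g'$, with the homological degree raised by one and the internal degree raised by $d$. By Proposition~\ref{prop:criterion}, we know that $\Hm_2$ and $\Hh_2$ vanish for $\g$, and we must show the same for $\g'$.

If $x\in\h$, then
\[
\Cm(\g)/\Cm(\g')=x\wedge\Cm(\g'),\qquad \Ch(\g)/\Ch(\g')=x\wedge\Ch(\g').
\]
The long exact sequences give surjections
\[
\Hm_2(\g')_{n-d}\twoheadrightarrow\Hm_2(\g')_n,\qquad \Hh_2(\g')_{n-d}\twoheadrightarrow\Hh_2(\g')_n,
\]
so these spaces vanish by induction on the internal degree $n$.

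If $x\in\m$, then
\[
\Cm(\g)/\Cm(\g')=x\wedge\Lambda\g',\qquad \Ch(\g)/\Ch(\g')=x\wedge\Cm(\g').
\]
This time the long exact sequences give surjections
\[
H_2(\g')\twoheadrightarrow\Hm_2(\g')\twoheadrightarrow\Hh_2(\g').
\]
The Lie algebra $\g$ is free by Propositions~\ref{prop:model} and~\ref{prop:criterion}. So $\g'$ is a free Lie algebra by the Shirshov--Witt theorem, and $H_2(\g')=0$.
\end{proof}

\begin{proposition}\label{prop:subpair}
Every graded subpair $\g'$ of a free graded pair $\g$ is free.
\end{proposition}

\begin{proof}
We show that $\Hm_2(\g')=\Hh_2(\g')=0$. Homology commutes with directed unions, so we may assume that $\g'$ is finitely generated. Discarding the free generators of $\g$ that are not needed, we may then assume that all components of $\g$ are finite-dimensional.

Fix $n$, and suppose that $\g'$ and $\g$ differ in some degree at most $n$. Let $d$ be the smallest such degree. Then $[\g,\g]_d\subset\g'$. Replacing one of $\h_d$, $\m_d$ by a hyperplane that contains the corresponding component of $\g'$, we obtain a subpair of codimension one that contains both $\g'$ and $[\g,\g]$. It is free by Lemma~\ref{lm:codim}. After finitely many such steps, we reach a free pair that coincides with $\g'$ in degrees at most $n$. Thus $\Hm_2(\g')$ and $\Hh_2(\g')$ vanish in internal degree~$n$.
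\end{proof}

\begin{theorem}\label{th:NS}
Over any field, every subalgebra of a free Lie--Yamaguti algebra is free.
\end{theorem}

\begin{proof}
Let $\f(V,0)=\h\oplus\m$, with $V$ in degree one, and let $\n$ be a subalgebra of $\m$. Suppose first that $\n$ is graded. By Lemma~\ref{lm:free} and Proposition~\ref{prop:subpair}, $\g'=[\n,\n]_\h\oplus\n$ is a free graded pair. Clearly, $\Hh_1(\g')=0$. By Proposition~\ref{prop:criterion} and Lemma~\ref{lm:free}, the algebra $\n$ is freely generated by any graded complement of $\n*\n+\tr{\n,\n,\n}$.

In general, denote by $\hat a$ the homogeneous component of top degree of an element $a\ne0$. The elements $\hat a$ for $a\in\n$ span a graded subalgebra of $\m$, so we can choose $a_i\in\n$ such that the $\hat a_i$ generate this subalgebra freely. By induction on the degree, the $a_i$ generate $\n$. Let $\varphi$ be a nonzero element of the free algebra on symbols $y_i$, graded by $\deg y_i=\deg\hat a_i$. Then $\hat\varphi(\hat a_i)$ is nonzero, and it is the top component of $\varphi(a_i)$. So the $a_i$ generate $\n$ freely.
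\end{proof}

As in the work of Lewin~\cite{Lew}, this determines the automorphisms of free algebras.

\begin{corollary}
The automorphism group of the free Lie--Yamaguti algebra on $x_1,\ldots,x_r$ is generated by the linear automorphisms and by the automorphisms that add to one $x_i$ an expression in the other generators.
\end{corollary}

\begin{proof}
Let $a_1,\ldots,a_r$ be the images of the generators under an automorphism. If some $\hat a_i$ lies in the subalgebra generated by the other $\hat a_j$, composition with an automorphism of the second kind lowers $\deg a_i$. So we may assume that this does not happen. The $\hat a_i$ are then a minimal generating set of a graded subalgebra, and they generate it freely by the proof of Theorem~\ref{th:NS}. By the last step of that proof, this subalgebra contains the top component of every expression in the $a_i$, and in particular it contains $x_1,\ldots,x_r$. Hence all the $a_i$ have degree one.
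\end{proof}

\section{Lie--Yamaguti algebras and their Yamaguti envelopes}\label{sec:envelope}

In this section, $\kk$ has characteristic zero. A \emph{reductive associative algebra} is an associative algebra $A=B\oplus Y$, where $B$ is a subalgebra and $Y$ is a $B$-subbimodule. Adjoining a unit if necessary, we assume that $1\in B$. Let $\pi\colon A\to B$ be the projection. The operations
\[
a\cdot b=ab-\pi(ab),\qquad \{a,b,c\}=\pi(ab)c,\qquad \lb a,b,c\rb=a\,\pi(bc)
\]
make $Y$ a Yamaguti algebra, and every Yamaguti algebra arises in this way \cite[Sec.~3]{Das}; this may serve as the definition. The commutator makes $A$ a reductive pair, and so $Y$ is a Lie--Yamaguti algebra, with
\[
a*b=a\cdot b-b\cdot a,\qquad \tr{a,b,c}=\{a,b,c\}-\{b,a,c\}-\lb c,a,b\rb+\lb c,b,a\rb.
\]
The left adjoint of this functor assigns to a Lie--Yamaguti algebra $\m$ its \emph{universal Yamaguti envelope} $U_{\Yam}(\m)$.

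We shall also use the \emph{universal pair} $\h(\m)\oplus\m$ constructed in~\cite{BBW}. Every morphism from $\m$ to the $\m$-part of a pair extends uniquely to a morphism of pairs defined on $\h(\m)\oplus\m$. The map $\Lambda^2\m\to\h(\m)$, $a\wedge b\mapsto[a,b]_\h$, is surjective, and it is bijective if both operations of $\m$ are zero.

Let $S^+$ and $T^+$ denote the parts of positive degree of the symmetric and the tensor algebra. We define Schur functors $Z=\bigoplus_{n\ge1}Z_n$ and $N=\bigoplus_{n\ge2}N_n$ of the vector space $\m$, graded by the tensor degree in $\m$, by
\begin{equation}\label{eq:Z}
Z=\bigoplus_{j\ge0}S^+(\m)\otimes\bigl(T^+(N)\otimes S^+(\m)\bigr)^{\otimes j},\qquad N_n=\text{a copy of }Z_n\quad(n\ge2).
\end{equation}
This is a valid recursion, since $Z_n$ involves only the $N_i$ with $i\le n-2$. We have $Z_1=\m$, $N_2=S^2\m$, $N_3=S^3\m$, and $N_4=S^4\m\oplus(\m\otimes S^2\m\otimes\m)$. For $y\in Z_n$ with $n\ge2$, we denote its copy in $N_n$ by $\iota(y)$.

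\begin{theorem}\label{th:envelope}
For every Lie--Yamaguti algebra $\m$, there is an isomorphism of vector spaces
\[
U_{\Yam}(\m)\cong T(N)\otimes Z\otimes T(N)\otimes S(\h(\m)),
\]
natural in $\m$, that identifies the canonical map $\m\to U_{\Yam}(\m)$ with the inclusion of $Z_1$. In particular, this map is injective.
\end{theorem}

\begin{proof}
Put $\h=\h(\m)$, $\g=\h\oplus\m$, and $U=U(\h)$. For an $\h$-module $J$, let $J^\natural$ be the $U$-bimodule $J\otimes U$, with
\[
\xi(y\otimes u)=\xi y\otimes u+y\otimes\xi u,\qquad (y\otimes u)\xi=y\otimes u\xi\qquad(\xi\in\h).
\]
Bimodule maps defined on $J^\natural$ are the same as linear maps on $J$ that are equivariant for the commutator action on the target, and $J_1^\natural\otimes_UJ_2^\natural\cong(J_1\otimes J_2)^\natural$. By the PBW theorem for $\g$, symmetrization induces an isomorphism of bimodules $S(\m)^\natural\cong U(\g)$. Note that $\h$ acts on every $Z_n$ and $N_n$, and that $\iota$ is equivariant.

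Let $A$ be the tensor algebra over $U(\g)$ of the bimodule $U(\g)\otimes_UN^\natural\otimes_UU(\g)$. Then
\[
A\cong\bigoplus_{k\ge0}\bigl(S(\m)\otimes(N\otimes S(\m))^{\otimes k}\bigr)^\natural.
\]
Decompose each factor $S(\m)$ as $\kk\oplus S^+(\m)$. The summands without factors $S^+(\m)$ form the subalgebra $B=T(N)^\natural$ generated by $U$ and $N$. Cutting each of the other summands before its first and after its last factor $S^+(\m)$, we obtain a decomposition of $B$-bimodules
\[
A=B\oplus\bigl(B\otimes_UZ^\natural\otimes_UB\bigr).
\]
There is therefore a unique map of $B$-bimodules $\pi\colon A\to B$ that is the identity on $B$, vanishes on $Z_1=\m$, and equals $\iota$ on $Z_n$ for $n\ge2$. It makes $A=B\oplus Y$, with $Y=\ker\pi$, a reductive associative algebra, and $\m$ is a Lie--Yamaguti subalgebra of $Y$. Moreover,
\[
Y\cong A/B\cong T(N)\otimes Z\otimes T(N)\otimes U,
\]
and $U\cong S(\h)$ by symmetrization. It remains to check that $Y$ has the universal property of $U_{\Yam}(\m)$.

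Let $A'=B'\oplus Y'$ be a reductive associative algebra with projection $\pi'$, and let $\m\to Y'$ be a morphism of Lie--Yamaguti algebras. It extends to a morphism of pairs $\g\to A'$, and then to a homomorphism $U(\g)\to A'$ that sends $U$ to $B'$. Every equivariant map $\varphi\colon N\to B'$ extends this further to a homomorphism $F\colon A\to A'$ with $F(B)\subset B'$. Both $F\pi$ and $\pi'F$ are maps of $B$-bimodules, and they agree on $B$ and on $\m$. So they are equal if and only if
\[
\varphi(\iota(y))=\pi'(F(y))\qquad\text{for all }y\in Z_n,\ n\ge2.
\]
The right hand side involves only the values of $\varphi$ on the $N_i$ with $i\le n-2$. Thus this equation defines $\varphi$ recursively, and $\varphi$ is equivariant by induction, because $\pi'$ commutes with the action of $\h$. The resulting $F$ restricts to a morphism of Yamaguti algebras $Y\to Y'$ extending the given map.

For uniqueness, let $Y_0\subset Y$ be the Yamaguti subalgebra generated by $\m$, and let $B_0=\kk+\pi(Y_0Y_0)$. The three Yamaguti operations and the formula $\pi(ab)\pi(cd)=\pi(\{a,b,c\}d)$ show that $B_0\oplus Y_0$ is a subalgebra of $A$. It is stable under $\pi$ and contains $\m$, so it contains $\h=\pi([\m,\m])$. By induction on $n$, it contains $Z_n$ and $N_n=\pi(Z_n)$ for all $n\ge2$. Hence it equals $A$, and $Y_0=Y$.
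\end{proof}

The PBW property, in the sense of Dotsenko and Tamaroff~\cite{DT}, would mean that $U_{\Yam}(\m)\cong\mathcal X(\m)$, naturally in $\m$, for some endofunctor $\mathcal X$ of vector spaces. Theorem~\ref{th:envelope} gives such a description up to the factor $S(\h(\m))$, and this factor does depend on the operations of $\m$.

\begin{corollary}
The morphism $\LY\to\Yam$ does not have the PBW property.
\end{corollary}

\begin{proof}
Take a graded space with basis $a,b,c$ of degree one and $d$ of degree two. Let $\m_0$ be this space with zero operations. Let $\m_1$ be the same space with zero ternary operation, and with $a*b=-b*a=d$ as the only nonzero products of basis vectors. Both are graded Lie--Yamaguti algebras. We have $\dim\h(\m_0)=6$. On the other hand, the $\h$-component of the Jacobi identity for $a,b,c$ in the universal pair of $\m_1$ reads $[d,c]_\h=0$, so $\dim\h(\m_1)\le5$. By Theorem~\ref{th:envelope}, the envelopes of $\m_0$ and $\m_1$ have different Hilbert series. If $\mathcal X$ existed, naturality for the automorphisms that multiply elements of degree $n$ by $\lambda^n$, $\lambda\in\kk^\times$, would force these series to coincide.
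\end{proof}

\begin{remark}\label{rem:riordan}
If $\m$ is free, then $U_{\Yam}(\m)$ is the free Yamaguti algebra, and $\h(\m)=\Lie(Q)$ by Proposition~\ref{prop:model}. The multilinear components of $\m$ and of $S(\h(\m))$ have the exponential generating series $f$ and $(1+f)/(1+t)$. Substituting the values of Corollary~\ref{cor:dim} into \eqref{eq:Z} and Theorem~\ref{th:envelope}, one finds the series
\[
t+t^2+3t^3+6t^4+15t^5+36t^6+\cdots
\]
for $\Yam$. Its coefficients are the numbers of noncrossing partitions without singleton blocks, in agreement with~\cite{CD}. The coefficient of $t^6$ contains $\dim\LY(6)/6!$ as a summand, which confirms the value $2094$.
\end{remark}

\section{Open questions}

First, Theorem~\ref{th:basis} gives a normal form for all expressions in the binary operation, but it does not describe the suboperad of $\LY$ that this operation generates. We do not know whether the identity of Bremner~\cite{Bre} implies all the others, or even whether finitely many identities suffice.

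Second, Corollary~\ref{cor:dual} identifies the Koszul dual only as a Schur functor. Closed formulas for its differential and its decomposition maps would make homotopy Lie--Yamaguti algebras explicit, and would allow one to compare the operadic cohomology with that of Yamaguti.

Finally, the universal Yamaguti envelope of a nonzero algebra is always infinite-dimensional. It is natural to ask for an analogue of Ado's theorem: does every finite-dimensional Lie--Yamaguti algebra embed into a finite-dimensional Yamaguti algebra?

\end{document}
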